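\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Sine-Gordon theory of a Coulomb gas beyond mean field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The first-order transition found in the variational theory of the Sine-Gordon Coulomb gas is examined without approximation. With a lattice cutoff we prove that the pressure is continuously differentiable at all temperatures and fugacities. The density and the energy never jump, so there is no tricritical point in two dimensions (2d) and no coexistence curve in three dimensions (3d). With a sharp momentum cutoff we prove that at low temperature the gas does condense. The density rises from nearly zero to its liquid value within a fugacity window of width $O(\ln\ln(1/T^*))$ around the variational line. For both cutoffs the density is strictly positive at every positive fugacity.
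\end{abstract}

\maketitle

Vortices in a superfluid film and the roughening of a crystal facet are both described, at large distances, by a neutral gas of logarithmically interacting charges. When this gas is dilute its behavior is well understood. On cooling, the charges bind into dipoles at the Kosterlitz-Thouless (KT) transition~\cite{KT}. For the lattice gas, Fr\"ohlich and Spencer proved that the insulating phase exists~\cite{FS}, and Falco constructed the transition line at small fugacity~\cite{Falco}.

The dense gas is much less clear. Simulations of charges with a hard core show a first-order transition~\cite{MC}, and two theories compete to explain how it meets the KT line. In the theory of Minnhagen and Wallin the KT line stops at a {\it critical end point}~\cite{MW}. In that of Levin, Li and Fisher it stops at a {\it tricritical point}~\cite{LLF}.

Following Saito~\cite{Saito}, Diehl, Barbosa and Levin (DBL) approached the question through the Sine-Gordon (SG) field theory~\cite{DBL}. Their Gaussian variational free energy gives a first-order line and a tricritical point in 2d, and a liquid-vapor critical point in 3d. It also assigns zero density to the entire insulating phase. DBL asked whether this last feature belongs to the model, to the approximation, or to the cutoff that stands in for the hard core. Lu and Kim carried the expansion around the Gaussian state to third order~\cite{LK}. The first-order line survived, but now ran past the end of the KT line into the conducting phase. Related condensation transitions appear in simulations and approximate theories of smeared charges~\cite{soft}.

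The rigorous results known to us do not decide whether the SG gas has such a line. Lammers showed that for integer-valued heights in 2d, which include the infinite fugacity limit of the lattice model, the transition point belongs to the rough phase~\cite{Lammers}. D'Alimonte and Lammers proved that the free energy of the Coulomb gas associated with the Villain model is analytic in its disordered regime~\cite{DL}. Neither result excludes a density jump at finite fugacity.

In this paper we show that the answer depends on the cutoff. On the lattice there is no first-order transition anywhere in the phase diagram. With the momentum cutoff of DBL the gas condenses at low temperature, and their line is asymptotically exact. The vanishing density is in both cases an artifact of the approximation.

We work in a periodic cube of integer side $L$ and volume $V=L^d$, with $d\ge2$. Lengths are measured in units of the cutoff, and the charge is absorbed into the field. The partition function is
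\begin{equation}
\label{Z}
{\cal Z}_L=\Bigl\langle \exp\Bigl(2z\int d^dx\,\cos\phi\Bigr)\Bigr\rangle_0 .
\end{equation}
Here $\langle\cdot\rangle_0$ is the normalized Gaussian average with weight $\exp[-\frac J2\int(\nabla\phi)^2]$, and the spatial mean of $\phi$ is uniform on $[0,2\pi)$. Expanding in $z$ gives the grand canonical sum over neutral configurations of unit charges. The fugacity $z$ is the $\bar z$ of DBL. The stiffness is $J=T^*/2\pi$ in 2d and $J=T^*/4\pi$ in 3d, where $T^*$ is the reduced temperature. The reduced pressure and the density are
\begin{equation}
p_L=V^{-1}\ln{\cal Z}_L,\qquad \rho_L=z\,\partial_zp_L=2z\langle\cos\phi_0\rangle .
\end{equation}
With the {\it lattice cutoff}, the integrals are sums over sites and $\nabla$ is the nearest-neighbor difference. With the {\it momentum cutoff}, space is continuous and only the modes $|k|\le1$ are kept.

Our first result is for the lattice cutoff. {\it The limit $p=\lim_Lp_L$ exists and is a continuously differentiable function of $(J,z)$ on the whole quadrant $J,z>0$. Moreover,}
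\begin{equation}
\label{res1}
\rho=\lim_L\rho_L=z\,\partial_zp\ \ge\ 2z\,\frac{I_1(2z)}{I_0(2z)}>0 ,
\end{equation}
{\it where $I_0$ and $I_1$ are modified Bessel functions.}

Our second result is for the momentum cutoff. Write $\int_k$ for $\int_{|k|\le1}d^dk/(2\pi)^d$, let $v_d$ be the volume of the unit ball, and put
\begin{equation}
n_d=\int_k1=\frac{v_d}{(2\pi)^d},\qquad \ell=\ln\frac1J,\qquad z_t=\frac{n_d\,\ell}{4}.
\end{equation}
{\it Let $\rho$ be any limit point of $\rho_L$. For all $J,z,r>0$,}
\begin{equation}
\label{res2}
\rho\ \ge\ 2z^2e^{-2zv_dr^d}\int_{|x|<r}d^dx\;e^{-n_dx^2/(2dJ)} .
\end{equation}
{\it There are constants $C$ and $J_0$, depending only on $d$, such that for $J<J_0$}
\begin{align}
\rho&\le C\ell^2e^{-(z_t-z)} &&(z\le z_t), \label{res3}\\
2z\ \ge\ \rho&\ge 2z\Bigl(1-\frac{C\ln z}{z-z_t}\Bigr) &&(z>z_t). \label{res4}
\end{align}

The first result is a real test of the variational method, which predicts a first-order line on the lattice too. In 2d a Gaussian trial state with squared mass $\mu$ gives the pressure $2ze^{-v/2}-W$. Here $v$ is the variance of $\phi_0$ and $W$ is the relative entropy per site with respect to the free field. As $\mu\to0$, $W$ is of order $\mu$ and $e^{-v/2}$ is of order $\mu^{1/(8\pi J)}$. For $T^*<1/4$ the product $We^{v/2}$ therefore diverges both as $\mu\to0$ and as $\mu\to\infty$, and has a positive minimum $2z_1$. The variational pressure vanishes for $z\le z_1$ and leaves zero with positive slope.

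Both proofs rest on Ginibre's inequalities, as adapted to Coulomb systems by Fr\"ohlich and Park~\cite{Ginibre}. Consider finitely many real variables with weight $\exp[-Q(\phi)/2+\sum_jz_j\cos X_j(\phi)]$, where $Q$ is a positive definite quadratic form, the $X_j$ are linear forms, and $z_j\ge0$. For any linear forms $X$ and $Y$,
\begin{equation}
\label{gin}
\langle\cos X\rangle\ge0,\qquad \langle\cos X\cos Y\rangle\ge\langle\cos X\rangle\langle\cos Y\rangle .
\end{equation}
The first inequality follows by expanding in the $z_j$. For the second, one takes two copies of the field and passes to their half sum and half difference, which turns each term of the expansion into a square.

Since $X^2=\lim_{t\to0}2(1-\cos tX)/t^2$, it follows that $\langle\cos X\rangle$ and $-\langle X^2\rangle$ cannot decrease when some $z_j$ is raised, or when the square of a linear form is added to $Q$. Setting a variable to zero is a limit of the second operation. We refer to this property as {\it monotonicity}. It applies to the model (\ref{Z}) for observables unchanged by $\phi\to\phi+2\pi$, as one sees by giving the mean of $\phi$ a small mass and then removing it. On the lattice we also need
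\begin{equation}
\label{subg}
\langle e^{t(\phi_x-\phi_y)}\rangle\le e^{t^2|x-y|_1/(2J)} .
\end{equation}
To see this, complete the square. This produces the free field value, in which the variance is at most $|x-y|_1/J$, together with a shift of $\phi$. The shift only multiplies the positive terms of the fugacity expansion by phases.

We begin with the lattice. For a finite set $D\subset\mathbb Z^d$, let $\langle\cdot\rangle_D$ be the SG average with $\phi=0$ outside $D$. By a {\it $D$-measure} we mean this measure multiplied by any factor $\exp(-\sum_x\mu_x\phi_x^2/2)$ with $\mu_x\ge0$, and normalized. Let $e$ be a neighbor of the origin, and let $O$ stand for either $\cos\phi_0$ or $-(\phi_e-\phi_0)^2$. Denote its periodic average by $u_L(J,z)$, and put
\begin{equation}
m(J,z)=\inf_{D\supset\{0,e\}}\langle O\rangle_D .
\end{equation}
By monotonicity, $O$ has mean at least $m$ in every $D$-measure with $0,e\in D$, and $u_L\le\langle O\rangle_D$ for large $L$. We shall prove that
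\begin{equation}
\label{goal}
u_L(J',z')\to m(J,z)\quad\text{as}\quad(J',z',L)\to(J,z,\infty).
\end{equation}
This joint limit implies that $m$ is continuous and that $u_L\to m$ locally uniformly. For the two choices of $O$ we have, respectively,
\begin{equation}
\partial_zp_L=2u_L,\qquad \partial_Jp_L=\frac d2\,u_L+\frac{1-1/V}{2J}.
\end{equation}
Since $p_L=0$ at $z=0$, Eq.~(\ref{goal}) gives the existence and continuous differentiability of $p$. The inequality in (\ref{res1}) follows by switching off the fugacity everywhere except at the origin.

Because $\langle O\rangle_D$ is continuous in $J$ and $z$, the upper limit in (\ref{goal}) is at most $m$. Let $u$ be the lower limit, and {\it suppose that $u<m$}. To reach a contradiction we show that, with positive probability, most sites are cut off from infinity by a surface on which the field is effectively a fixed multiple of $2\pi$.

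Choose a sequence along which $u_L\to u$. By (\ref{subg}), a subsequence of the periodic measures converges locally to a translation invariant probability measure $\nu$, on fields defined up to a global shift by $2\pi\mathbb Z$. The limit obeys (\ref{subg}) and has $\nu[O]=u$. We also use the infinite measure on real fields
\begin{equation}
\tilde\nu[F]=\nu\Bigl[\sum_{k\in\mathbb Z}F(\phi-2\pi k)\Bigr].
\end{equation}
It is invariant under translations and under $\phi\to\phi+2\pi$. The conditional SG distribution in a finite box depends continuously, in total variation, on the boundary values and on $(J,z)$. Hence $\tilde\nu$ has these conditional distributions. For the same reason, the integral of any bounded local function supported on bounded values of $\phi_0$ is the limit of its periodic counterparts.

The minimality of $u$ fixes the spatial average of $O$. Let $O_x$ be the translate of $O$ by $x$, and let $B$ be a cube. Multiplying the periodic measure by $\exp(-s\sum_BO_x)$, with $0\le s\le t$, leaves every stiffness at least $J'-2t$ and every fugacity at least $z'-t$. Differentiating in $s$ and using monotonicity gives
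\begin{equation}
\bigl\langle e^{-t\sum_BO_x}\bigr\rangle\le\exp[-t|B|\,u_L(J'-2t,z'-t)] .
\end{equation}
Given $\delta>0$, for small $t$ the value of $u_L$ on the right is eventually at least $u-\delta/2$, by the definition of $u$. The $\nu$-probability that the average of $O$ over $B$ is below $u-\delta$ is then at most $e^{-t\delta|B|/2}$. The limiting spatial average exists by the ergodic theorem. It is at least $u$ and has mean $u$, so it equals $u$ almost surely. Therefore
\begin{equation}
\label{const}
\nu[O\,|\,G]=u
\end{equation}
for every translation invariant event $G$ of positive probability.

We now introduce sign clusters. The construction is that of Lupu for the free field~\cite{Lupu}, and related ones are used for height functions by Sheffield~\cite{Sheffield} and Lammers~\cite{Lammers}. The general strategy, that absence of percolation makes boundary conditions irrelevant, is familiar from the Ising model~\cite{ADS}. Attach to each bond an independent exponential variable $\tau_{xy}$ of mean one, and include these variables in $\nu$ and $\tilde\nu$. Call the bond {\it open at level $k$} if
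\begin{equation}
2J(\phi_x-2\pi k)(\phi_y-2\pi k)>\tau_{xy}.
\end{equation}
The sign of $\phi-2\pi k$ is constant on each cluster of open bonds. A positive cluster stays connected at all lower levels, and a negative cluster at all higher levels. Let ${\cal C}_k$ be the union of the infinite clusters at level $k$, and let $\omega$ be the configuration of open bonds at level zero.

In the periodic system, given $|\phi|$, the signs of $\phi$ form an Ising ferromagnet with couplings $J|\phi_x\phi_y|$, and $\omega$ is its random-cluster representation~\cite{ES}. In particular, given $|\phi|$ and $\omega$, the clusters have independent uniform signs. Two consequences are inequalities between integrals of local functions, and so pass to $\tilde\nu$:

(a) Given $|\phi|$ and the rest of $\omega$, the bond $xy$ is open with probability at least $\frac12(1-e^{-2J|\phi_x\phi_y|})>0$.

(b) Given $|\phi|$ and $\omega$, any $n$ specified sites are all positive with probability at least $2^{-n}$.

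For a third property, fix a cube $B$ and let $D$ be the set of its sites that are not joined by $\omega$ to the outside of $B$. Condition on $D$, and on all site and bond variables in the complement of $D$. The only constraint on the field in $D$ is that every bond from $x\in D$ to $y\notin D$ is closed. Such a bond carries the weight
\begin{equation}
e^{-J(\phi_x-\phi_y)^2/2}\min\{1,e^{-2J\phi_x\phi_y}\}=e^{-J(|\phi_x|+|\phi_y|)^2/2}.
\end{equation}
As a function of $\phi_x$ this is proportional to $e^{-J\phi_x^2/2}e^{-J|\phi_y||\phi_x|}$. The first factor is the weight of a bond to a site where $\phi=0$. The second is an average of Gaussians $e^{-\mu\phi_x^2/2}$ over $\mu\ge0$, since $e^{-c\sqrt s}$ is a completely monotone function of $s$. We conclude:

(c) The conditional law of the field in $D$ is a mixture of $D$-measures. The same holds for $\phi-2\pi k$ at level $k$.

As $B$ grows, the event $x\in D$ increases to the event $x\notin{\cal C}_0$. Call a function a {\it tail} function if it is unaffected by changing finitely many variables. For a tail function $F\ge0$ and $0<s\le\infty$, property (c) gives
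\begin{equation}
\label{key}
\tilde\nu\bigl[F\,e^{-\phi_0^2/2s^2}\,(O-m)\,{\bf 1}\{0,e\notin{\cal C}_0\}\bigr]\ge0
\end{equation}
whenever the integral converges absolutely. The Gaussian factor is allowed because it turns a $D$-measure into another one.

Our first use of (\ref{key}) disposes of rough fields, such as those of the insulating phase. Let $\Xi_+$ be the event that there is no infinite positive cluster at any level, and define $\Xi_-$ likewise. With $F=1$, Eq.~(\ref{key}) reads
\begin{equation}
\nu\Bigl[(O-m)\sum_ke^{-(\phi_0-2\pi k)^2/2s^2}\,{\bf 1}\{0,e\notin{\cal C}_k\}\Bigr]\ge0 .
\end{equation}
On $\Xi_+$ the indicator equals one for all sufficiently negative $k$. Off $\Xi_+$ it vanishes for all sufficiently negative $k$, since any finite path eventually opens. The same holds with $\Xi_-$ for large positive $k$. Divide by $s$ and let $s\to\infty$. Dominated convergence and (\ref{const}) give
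\begin{equation}
(u-m)\,[\nu(\Xi_+)+\nu(\Xi_-)]\ge0 ,
\end{equation}
so both events have probability zero. Let $k_+$ be the supremum of the levels with an infinite positive cluster, and $k_-$ the infimum of those with an infinite negative cluster. We have shown that $k_+>-\infty$ and $k_-<+\infty$.

Next we show that $\omega$ has at most two infinite clusters, by adapting the argument of Burton and Keane~\cite{BK} to the infinite measure. Otherwise some cube about the origin meets three infinite clusters with positive $\tilde\nu$-measure. By (a), for some $R$ the following event also has positive measure: all bonds of the cube are open, removing the cube splits its cluster into at least three infinite parts, and $|\phi_0|\le R$. Pack a cube of side $n$ with disjoint translates of the small cube, and count those at which this event occurs. The $\tilde\nu$-integral of the count is at least a constant times $n^d$.

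On the other hand, the count is $O(n^{d-1})$ in every configuration, by the counting lemma of Ref.~\cite{BK}. It vanishes unless $|\phi_x|\le R$ somewhere in the large cube. By (\ref{subg}), the $\tilde\nu$-measure of that event is at most
\begin{equation}
1+\frac{\nu[\max\phi-\min\phi]+2R}{2\pi}=O(\sqrt{n\ln n}),
\end{equation}
where the maximum and minimum are over the large cube. The two estimates conflict for large $n$.

We can now show that the field stays near a definite height. For integer $R\ge1$, let ${\cal F}_R$ be the event that the sites with $|\phi_x|\le R$ have lower density at least $1/R$ in large centered cubes, and put ${\cal F}=\bigcup_R{\cal F}_R$. These events are translation invariant and depend only on $|\phi|$. At most $R(1+R/\pi)$ shifts of a given field by multiples of $2\pi$ lie in ${\cal F}_R$, so $\tilde\nu({\cal F}_R)<\infty$.

On the event that $k_+$ is finite, $\phi-2\pi k_+$ is a stationary real field under $\nu$, and the ergodic theorem shows that ${\cal F}$ occurs. The same is true of $k_-$. Outside ${\cal F}$ we therefore have $k_-=-\infty$, so almost every configuration there has an infinite negative cluster at level zero. But there are at most two infinite clusters, and by (b) they are all positive with conditional probability at least $1/4$, given $|\phi|$ and $\omega$. Hence the complement of ${\cal F}$ has measure zero.

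Restricted to ${\cal F}_R$ and normalized, $\tilde\nu$ gives $\omega$ a stationary probability law. By (a), each bond has a positive conditional probability of being open, given the others. Any such law on $\mathbb Z^d$ has at most one infinite cluster, by the theorem of Burton and Keane in the form given by Gandolfi, Keane and Newman~\cite{GKN}. By shift invariance this holds at every level, so $k_+<k_-$ and both are finite. From now on we fix the global shift by requiring $k_+=0$. Then $\nu$ is the restriction of $\tilde\nu$ to this tail event, and $\phi$ is a stationary real field with
\begin{equation}
\label{signs}
\phi>0\ \text{ on }{\cal C}_0,\qquad \phi<2\pi\ \text{ on }{\cal C}_1 .
\end{equation}

To define the mean height we need a moment bound. By monotonicity, every $D$-measure with $0\in D$ satisfies
\begin{equation}
\langle\cos t\phi_0\rangle\ge\nu[\cos t(\phi_0-\phi_y)],\qquad y\notin D .
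\end{equation}
By stationarity the right side is at least $1/2$ for all $y$ and all $|t|\le t_0$, for some $t_0>0$. Averaging over $t$ gives $\langle\sin(t_0\phi_0)/(t_0\phi_0)\rangle\ge1/2$. Thus $|\phi_0|\le4/t_0$ with probability at least $1/3$ in each of these measures.

This tightness improves to an exponential tail by log-concavity, in the manner of Ref.~\cite{Sheffield}. Let $P$ be the density of a $D$-measure and put $P^+(\phi)=P(\phi-2\pi)$. With $\wedge$ and $\vee$ denoting sitewise minimum and maximum,
\begin{equation}
P^+(\phi)P(\phi')\le P(\phi\wedge\phi')\,P^+(\phi\vee\phi').
\end{equation}
Indeed, the cosine terms are the same on both sides, and the bonds within $D$ are ferromagnetic and unchanged by the shift. The masses and the boundary bonds obey the inequality because $(a-2\pi)^2+b^2\ge a^2+(b-2\pi)^2$ for $a\le b$.

The four functions theorem~\cite{AD} states that if nonnegative functions satisfy $f_1(\phi)f_2(\phi')\le f_3(\phi\wedge\phi')f_4(\phi\vee\phi')$, then $\int f_1\int f_2\le\int f_3\int f_4$. Let $\chi_j$ be the indicator of $|\phi_0-2\pi j|<\pi$, and let $q_j=\int P\chi_j$. Taking the four functions to be $P^+\chi_j$, $P\chi_{j+1}$, $P\chi_j$ and $P^+\chi_{j+1}$ gives $q_{j-1}q_{j+1}\le q_j^2$. The sequence $q_j$ is thus even and log-concave, and by tightness its maximum $q_0$ is at least a fixed $\delta>0$. For $j_1=\lceil2/\delta\rceil$ we have $q_{j_1}\le1/(2j_1+1)\le q_0/4$, and hence $q_j\le4^{-j/j_1}$ for $j\ge j_1$. So $\langle\phi_0^4\rangle$ is bounded uniformly over all $D$-measures.

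By (\ref{signs}), $\phi_0<0$ forces $0\notin{\cal C}_0$, and $\phi_0>2\pi$ forces $0\notin{\cal C}_1$. Applying (c) at these two levels, we find a constant $M$ such that
\begin{equation}
\label{mom}
\nu[\phi_0^4\,|\,G]\le M
\end{equation}
for every tail event $G$ of positive probability.

The spatial average $\theta$ of $\phi$ therefore exists almost surely, and is a translation invariant tail function. Every $D$-measure is even, so by (c) the finite clusters do not contribute to it. For any event $G$ defined by $\theta$,
\begin{equation}
\label{theta}
\nu[\theta\,|\,G]=\nu\bigl[|\phi_0|\,{\bf 1}\{0\in{\cal C}_0\}\,\big|\,G\bigr],\qquad
\nu[2\pi-\theta\,|\,G]=\nu\bigl[|\phi_0-2\pi|\,{\bf 1}\{0\in{\cal C}_1\}\,\big|\,G\bigr].
\end{equation}
In particular $0\le\theta\le2\pi$. Now apply the first inequality in (\ref{gin}) to integer multiples of the average of $\phi$ over a large cube. It gives $\nu[\cos n\theta]\ge0$ for every integer $n$. A $2\pi$-periodic triangular bump of half-width $\epsilon$, centered at zero, has nonnegative Fourier coefficients and a positive constant term. Its expectation at $\theta$ is therefore positive. So for each small $\epsilon$, one of the events $\theta<\epsilon$ and $\theta>2\pi-\epsilon$ has positive probability. Call that event $G$, and set $k=0$ or $k=1$ accordingly.

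On $G$ the infinite cluster at level $k$ is sparse. Given all other field values, $\phi_0$ has a probability density at most $c=e^{4z}\sqrt{dJ/\pi}$. Treating the case $|\phi_0-2\pi k|\le\sqrt\epsilon$ with this bound, and the opposite case with (\ref{theta}), we obtain
\begin{equation}
\nu(0\in{\cal C}_k\,|\,G)\le(2c+1)\sqrt\epsilon .
\end{equation}
The same bound holds for the site $e$. Use (\ref{key}) at level $k$, with $s=\infty$ and $F$ the indicator of $G\cap\{k_+=0\}$. Together with (\ref{const}), (\ref{mom}) and the Cauchy-Schwarz inequality, this gives
\begin{equation}
u-m=\nu[O-m\,|\,G]\ \ge\ -\nu[(O-m)^2\,|\,G]^{1/2}\,\bigl[2(2c+1)\sqrt\epsilon\,\bigr]^{1/2}\ \ge\ -C'\epsilon^{1/4},
\end{equation}
with $C'$ independent of $\epsilon$. Letting $\epsilon\to0$ contradicts $u<m$. This proves (\ref{goal}), and with it our first result.

We turn to the momentum cutoff. By monotonicity, $\langle\cos\phi_0\rangle$ cannot increase if the fugacity is switched off outside the ball $|x|<r$. The partition function of the remaining system is at most $e^{2zv_dr^d}$. All terms in the fugacity expansion of the numerator are nonnegative, and we keep only the first:
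\begin{equation}
\langle\cos\phi_0\rangle\ge z\,e^{-2zv_dr^d}\int_{|x|<r}d^dx\;e^{-\langle(\phi_x-\phi_0)^2\rangle_0/2}.
\end{equation}
As $L\to\infty$, the variance in the exponent tends to $\int_k2(1-\cos k\cdot x)/(Jk^2)\le n_dx^2/(dJ)$. This proves (\ref{res2}).

The Gibbs-Bogoliubov inequality gives a lower bound on the pressure. Take a Gaussian trial state in which the mode $k\ne0$ has variance $1/(Jk^2+z)$, and confine the mean of $\phi$ to a shrinking interval about zero. Its relative entropy per unit volume is asymptotically at most $\frac12\int_k\ln(1+z/Jk^2)$. Using $\cos\phi\ge1-\phi^2/2$, we find for $J\le1$ and $z\ge2$
\begin{equation}
\label{low}
\liminf_Lp_L\ \ge\ 2z-n_d-\frac12\int_k\ln\Bigl(1+\frac z{Jk^2}\Bigr)\ \ge\ 2(z-z_t)-C\ln z .
\end{equation}
Here and below $C$ denotes constants depending only on $d$. Jensen's inequality also gives $p_L\ge0$.

The matching upper bound comes from the fact that $\cos\phi$ averages out wherever $\phi$ is steep. Fix $K>0$ and put $\psi=\partial\phi/\partial x_1$. On a line parallel to the first axis, $\psi$ is a trigonometric polynomial of degree at most $L/2\pi$. Unless it vanishes identically, the zeros of $\psi-K$, $\psi+K$ and $\psi'$ cut the line into at most $3L/\pi<L$ arcs. On each arc $\psi$ is monotone, and either $|\psi|\le K$ or $|\psi|\ge K$ throughout. On an arc of the second kind, van der Corput's integration by parts gives
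\begin{equation}
\Bigl|\int\cos\phi\,dx_1\Bigr|=\Bigl|\Bigl[\frac{\sin\phi}\psi\Bigr]-\int\sin\phi\;d\Bigl(\frac1\psi\Bigr)\Bigr|\le\frac3K .
\end{equation}
With $\chi$ the indicator of $|\psi|\le K$, every configuration therefore satisfies
\begin{equation}
\int d^dx\,\cos\phi\le\frac{3V}K+\int d^dx\,\chi(x).
\end{equation}
The last integral is the average, over shifts of the unit grid, of the sum of $\chi$ on the grid. Jensen's inequality and translation invariance allow us to replace it by a single such sum. Expanding over subsets $S$ of the grid, we get
\begin{equation}
\label{sumS}
{\cal Z}_L\le e^{6zV/K}\sum_Se^{2z|S|}\Bigl\langle\prod_{x\in S}\chi(x)\Bigr\rangle_0 .
\end{equation}

Let $\Gamma$ be the covariance matrix of $\psi$ on the grid, and $\Gamma_S$ its restriction to $S$. The ball $|k|\le1$ lies inside the Brillouin zone of the grid. Hence the eigenvalues of $\Gamma$ are $k_1^2/(Jk^2)$ for $0<|k|\le1$, and zero otherwise. Since $\chi\le e^{1/2-\psi^2/2K^2}$,
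\begin{equation}
\Bigl\langle\prod_{x\in S}\chi(x)\Bigr\rangle_0\le e^{|S|/2}\det(1+\Gamma_S/K^2)^{-1/2}.
\end{equation}
Applying the concavity of the logarithm in each eigenvector of $\Gamma_S$ gives Berezin's inequality~\cite{Berezin},
\begin{equation}
\ln\det(1+\Gamma_S/K^2)\ \ge\ \sum_{x\in S}\bigl[\ln(1+\Gamma/K^2)\bigr]_{xx}.
\end{equation}
The diagonal entries on the right are all equal, and as $L\to\infty$ they tend to
\begin{equation}
\int_k\ln\Bigl(1+\frac{k_1^2}{JK^2k^2}\Bigr)\ \ge\ 4z_t-2n_d\ln K-C .
\end{equation}
Here we used the integrability of $\ln(k_1^2/k^2)$. The sum in (\ref{sumS}) is now bounded by a product over sites, and we obtain for all $J,z,K>0$
\begin{equation}
\label{up}
\limsup_Lp_L\ \le\ \frac{6z}K+\ln\bigl[1+CK^{n_d}e^{2(z-z_t)}\bigr].
\end{equation}

The density bounds follow because $p_L$ is convex in $z$. For $z\le z_t$ we have $\rho_L\le z\,p_L(z+1)$. Inserting (\ref{up}) with $K=e^{z_t-z}$, and using $n_d<1$, gives (\ref{res3}). For $z>z_t$ we have
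\begin{equation}
2z\ \ge\ \rho_L\ \ge\ z\,\frac{p_L(z)-p_L(z_t)}{z-z_t}.
\end{equation}
With $K=\ell$, Eq.~(\ref{up}) bounds $\limsup_Lp_L(z_t)$ by $C\ln\ell$. Combining this with (\ref{low}) gives (\ref{res4}), and completes the proof of our second result.

These results can be compared with the variational phase diagram. In 2d, $n_2=1/4\pi$, and the condensation occurs at
\begin{equation}
z=\frac1{16\pi}\ln\frac1{T^*}+O\Bigl(\ln\ln\frac1{T^*}\Bigr).
\end{equation}
This is also the low temperature form of the first-order line of DBL. Across it the density rises from a value that vanishes with $T^*$ to a value of order $\ln(1/T^*)$. The vapor, however, is not empty. Taking $r=\ell\sqrt J$ in (\ref{res2}) gives, uniformly for $z\le z_t$,
\begin{equation}
\rho\ge[1-o(1)]\,16\pi T^*z^2\qquad(T^*\to0).
\end{equation}
This is the contribution of independent tight dipoles, which the Gaussian state misses. In 3d, $n_3=1/6\pi^2$, so the condensation occurs at $z\simeq\ln(1/T^*)/24\pi^2$, and the vapor density is at least $[1-o(1)]\,54\pi^3(T^*)^{3/2}z^2$.

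On the lattice the picture is entirely different. Neither the density nor the energy jumps, whether at the metal-insulator line or elsewhere. This rules out a tricritical point, a critical end point, and coexistence between two conducting phases of different density. In 3d it rules out the liquid-vapor coexistence curve. The contrast has a simple interpretation. On the lattice two opposite charges can share a site at no cost, so dipoles remain abundant as $T^*\to0$, as (\ref{res1}) shows. With the momentum cutoff the partners must lie within a distance of order $\sqrt{T^*}$, and the gas stays dilute until it can condense. The variational method gives a first-order line in both cases, so it cannot by itself establish that such a line exists. There is no conflict with the simulations of Ref.~\cite{MC}, since a true hard core takes the model outside the class covered by (\ref{gin}).

Some questions remain. For the momentum cutoff we have shown that the isotherms become discontinuous in the scaled variable $z/\ell$ as $T^*\to0$. We have not shown that there is a true jump at a fixed positive temperature, nor that the dilute side is insulating. If there is a jump, how does its line meet the KT line? The lattice argument does not reach this case, since it needs the ferromagnetic structure behind (a)--(c). Any answer near $T^*=1/4$ will have to use the form of the cutoff.

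\end{document}
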